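# Locally stable maps in the nice dimensions: an h-principle, and the complete classification for oriented 3-manifolds in $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson classified locally stable maps $S^3\to\mathbb R^4$ by a framed link and two integers $\nu,\kappa$. He left open how $2\nu+\kappa \bmod 4$ depends on the link. We determine this residue and extend the classification, with the exact range of the invariants, to every closed oriented 3-manifold. The main tool is a parametric h-principle for locally stable maps in all nice dimensions $n<p$. It also gives classification theorems for maps of $S^4$, $S^5$ and $S^6$ in codimension one.

## 1. Introduction

Throughout, $M$ is a closed connected $n$-manifold, maps are smooth, and function spaces carry the $C^\infty$ topology. A map $M\to\mathbb R^p$ is *locally stable* if its germ at each point is stable. We write $f\sim g$ if $f$ and $g$ are homotopic through locally stable maps. We assume that $n<p$ and that $(n,p)$ is in Mather's nice range. For $p=n+1$ this means $n\le14$.

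### Previous results

Immersions are classified by Smale–Hirsch theory [EM]. Juhász [J1, J2] proved that singular locally stable maps $M^n\to\mathbb R^{2n-1}$, for $n=2$ or $n>3$, are classified by their number of singular points.

Andersson [A] proved that a locally stable map $S^3\to\mathbb R^4$ is determined up to $\sim$ by its framed singular link, a generalized normal degree $\nu$, and the cusp invariant $\kappa$ of Ekholm and Szűcs [ES]. He showed that every framed link occurs and that $2\nu+\kappa \bmod 4$ depends only on the framed link. For nonempty links he computed this residue only modulo 2. I know of no later determination of it, and of no extension of his theorem to other manifolds or dimensions.

For manifolds of equal dimension, Eliashberg [E] and Ryabichev [R] proved existence theorems for maps with prescribed singularities. Our induction over strata and our bundle $E_\sigma$ are analogous to constructions in [R].

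### General results

The *Jacobi module* of $f:M\to\mathbb R^p$ (see Ishikawa [I]) is the $C^\infty(M)$-submodule $\mathcal J_f\subset\Omega^1(M)$ generated by $df_1,\dots,df_p$. A *structure* on $M$ is a submodule $\mathcal J\subset\Omega^1(M)$ that agrees near each point with the Jacobi module of a locally defined, locally stable map to $\mathbb R^p$. We call such a map a *model*. Put
$$K_x=\bigcap_{\alpha\in\mathcal J}\ker\alpha_x,\qquad \Sigma=\{x:K_x\ne0\},\qquad \mathcal J(x)=\mathcal J/\mathfrak m_x\mathcal J ,$$
where $\mathfrak m_x$ is the ideal of functions vanishing at $x$. For $p=n+1\le6$, a structure is simply the submanifold $\Sigma$ with the line field $K$ along it (§5). So it generalizes Andersson's framed link.

Let $\mathcal L(\mathcal J)$ be the space of maps $f:M\to\mathbb R^p$ with $\mathcal J_f=\mathcal J$. Let $\mathcal G(\mathcal J)$ be the space of $p$-tuples of 1-forms that generate $\mathcal J$.

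**Theorem A.**

1. *For every structure $\mathcal J$, all maps in $\mathcal L(\mathcal J)$ are locally stable, and $d:\mathcal L(\mathcal J)\to\mathcal G(\mathcal J)$ is a weak homotopy equivalence.*
2. *Two locally stable maps $f,g:M\to\mathbb R^p$ satisfy $f\sim g$ if and only if*
$$d(g\circ\phi)=A\,df$$
*for some diffeomorphism $\phi$ isotopic to the identity and some $A:M\to GL_p(\mathbb R)$ homotopic to the constant identity matrix.*

Now let $p=n+1$. The spaces $\mathcal J(x)$, $x\in\Sigma$, form a vector bundle of rank $n+1$ over $\Sigma$ (Lemma 1). An *oriented structure* $\sigma$ is a structure with an orientation of this bundle. A locally stable map $f$ has an oriented structure $\sigma(f)$, given by the basis $df_1,\dots,df_{n+1}$. Put $\mathcal L(\sigma)=\{f:\sigma(f)=\sigma\}$. Isotopy of structures always means ambient isotopy.

**Theorem B.** *Let $n\le14$. Each oriented structure $\sigma$ determines an oriented vector bundle $E_\sigma\to M$ of rank $n+1$. The space $\mathcal L(\sigma)$ is nonempty if and only if $E_\sigma$ is trivial. In that case it is weakly homotopy equivalent to $\operatorname{Map}(M,SO(n+1))$.*

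*The $\sim$-classes of maps whose oriented structure is isotopic to $\sigma$ are the orbits in $\pi_0\mathcal L(\sigma)$ of the group of diffeomorphisms that preserve $\sigma$ and are isotopic to the identity.*

### Three-manifolds

Let $M$ be an oriented 3-manifold. A *decorated link* $\Lambda=(L,K,\mathfrak s)$ consists of:

- an unoriented, possibly empty, link $L\subset M$;
- a framing, that is, a trivial line bundle $K\subset TM|_L$ nowhere tangent to $L$;
- a spin structure $\mathfrak s$ on $M\setminus L$ that extends across no component of $L$.

Since $M$ is spin, $\mathfrak s$ exists exactly when $[L]=0$ in $H_1(M;\mathbb Z/2)$. The choices then form a torsor over $H^1(M;\mathbb Z/2)$. In particular, a decorated link in $S^3$ is just a framed link.

A locally stable map $f:M\to\mathbb R^4$ has a decorated link $\Lambda(f)$. It consists of the singular set, the kernel of $df$, and the spin structure induced by the immersion $f|_{M\setminus L}$. The integers $\nu(f)$ and $\kappa(f)$ are defined in §5 and §6. For $M=S^3$ they are the invariants of [A].

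A *filling* of $\Lambda$ consists of a compact oriented 4-manifold $W$ with $\partial W=M$ and a properly embedded compact surface $S$ with $\partial S=L$. We require that $\mathfrak s$ extend to a spin structure on $W\setminus S$ that extends across no component of $S$. Let $e(S;K)$ be the normal Euler number of $S$ relative to the framing, and put
$$\rho(\Lambda)=3\operatorname{sign}W+2\chi(W)+2\chi(S)-e(S;K)\in\mathbb Z/4 .$$
We will see that fillings exist and that $\rho$ does not depend on the filling.

**Theorem C.** *For every closed connected oriented 3-manifold $M$, the assignment $f\mapsto([\Lambda(f)],\nu(f),\kappa(f))$ is a bijection from the $\sim$-classes of locally stable maps $M\to\mathbb R^4$ onto the set of triples $([\Lambda],\nu,\kappa)$ such that $[\Lambda]$ is an isotopy class of decorated links, $\nu,\kappa\in\mathbb Z$, and*
$$2\nu+\kappa\equiv\rho(\Lambda)\pmod4 .$$

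**Corollary D.** *A framed link $L_1\cup\dots\cup L_m\subset S^3$ and integers $\nu,\kappa$ are the invariants of a locally stable map $S^3\to\mathbb R^4$ if and only if*
$$2\nu+\kappa\equiv 2+2m-\sum_i\operatorname{slk}(L_i)+2\sum_{i<j}\operatorname{lk}(L_i,L_j)\pmod 4 .$$

Here $\operatorname{slk}$ is the self-linking number. Cusps are signed as in [ES], so that a locally stable map of a closed oriented 4-manifold $X$ to $\mathbb R^5$ has $-3\operatorname{sign}X$ cusps algebraically.

### Higher spheres

**Theorem E.** *Consider locally stable maps $S^n\to\mathbb R^{n+1}$.*

1. *For $n=4$, an oriented structure is realized if and only if the surface $\Sigma$ has total normal Euler number zero. Each isotopy class of oriented structures carries at most two $\sim$-classes. For maps with at least one cusp, the isotopy class of $\sigma(f)$ is a complete invariant.*
2. *For $n=5$, the isotopy class of $\sigma(f)$ and the normal degree $\nu(f)$ form a complete set of invariants. Every oriented structure is realized, and the values of $\nu$ that occur with it form exactly one residue class modulo 2.*
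3. *For $n=6$, $f\mapsto\sigma(f)$ induces a bijection from $\sim$-classes onto isotopy classes of oriented structures.*

For $n=4$ and singular maps without cusps, I do not determine when the number of classes is one and when it is two.

## 2. Local preliminaries

Let $\mathcal E$ be the ring of smooth germs at $0\in\mathbb R^n$, with maximal ideal $\mathfrak m$. For a germ $f:(\mathbb R^n,0)\to(\mathbb R^p,0)$ put $I=(f_1,\dots,f_p)\subset\mathcal E$. We use the following results of Mather [M]; see also [MN].

**(S1)** The germ $f$ is stable if and only if the constant vectors span
$$N_f=\mathcal E^p\big/\big(\{\xi f:\xi\text{ a vector field}\}+I\mathcal E^p\big).$$
Every unfolding of a stable germ is trivial. Locally stable maps form an open set.

**(S2)** A stable germ with $n<p$ is finite, meaning $\dim\mathcal E/I<\infty$. It is polynomial in suitable coordinates, and its jet extensions are transverse to the Thom–Boardman manifolds.

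**(S3)** In the nice dimensions, the ideal $I$ of a stable germ is generated, in suitable coordinates, by polynomials that are weighted homogeneous for positive weights.

**Lemma 1.** *Let $\mathcal J$ be a structure and put $R=\{h\in C^\infty(M):dh\in\mathcal J\}$.*

(a) *If $f$ is a model at $x\in\Sigma$, then $df_1,\dots,df_p$ is a basis of $\mathcal J(x)$.*

(b) *Every open cover of $M$ has a finite subordinate partition of unity in $R$.*

(c) *There are closed sets $\emptyset=Z_0\subset\dots\subset Z_l=M$ such that each $S=Z_j\setminus Z_{j-1}$ is a submanifold with $K\cap TS=0$.*

(d) *$\mathcal G(\mathcal J)$ is open in $\mathcal J^p$. More precisely, if $\alpha\in\mathcal G(\mathcal J)$, the tuples $A\alpha$ with $A$ near the identity form a neighbourhood of $\alpha$.*

*Proof.* (a) Suppose $\sum a_i\,df_i=0$ near $x$. Then $a(x)$ is a functional on $\operatorname{coker}df_x$. Differentiating the relation shows that it annihilates all values of the intrinsic derivative $T_xM\to\operatorname{Hom}(K_x,\operatorname{coker}df_x)$. This derivative is onto by transversality, and $K_x\neq0$. Hence $a(x)=0$.

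(b) Let $f$ be a model at $x$. By finiteness there are arbitrarily small closed balls $B$ about $x$ with $f(x)\notin f(\partial B)$. Choose $\lambda\ge0$ on $\mathbb R^p$, positive at $f(x)$ and zero near $f(\partial B)$. Then $\lambda\circ f|_B$, extended by zero, lies in $R$. Take finitely many such functions with positive sum and divide by the sum.

(c) Use the Thom–Boardman decomposition, which depends only on $K$. Starting with $Y=M$, split each piece $Y$ according to the value of $\dim(K\cap TY)$. The new pieces are submanifolds by (S2). Those on which this value is positive have smaller dimension than $Y$, since otherwise a model would be constant along a curve. So the process stops. The value is upper semicontinuous on $Y$, so listing the final pieces in decreasing lexicographic order gives the filtration.

(d) Locally $\mathcal J$ has polynomial generators, so it is closed in $\Omega^1(M)$ by Malgrange's theorem [Ma, Ch. VI]. Thus $A\mapsto A\alpha$ is a continuous linear surjection of Fréchet spaces, from matrix-valued functions onto $\mathcal J^p$. It is therefore open. ∎

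For $x\notin\Sigma$ we have $\mathcal J(x)=T_x^*M$. By Nakayama's lemma and a partition of unity, a tuple in $\mathcal J$ generates $\mathcal J$ if and only if it spans every $\mathcal J(x)$.

**Lemma 2.** *If two germs $f,g:(\mathbb R^n,0)\to(\mathbb R^p,0)$ have the same Jacobi module $\mathcal J$ and $f$ is stable, then $g$ is stable.*

*Proof.* If $f$ is an immersion, so is $g$. Otherwise Lemma 1(a) gives $dg=A\,df$ with $A$ invertible.

Let $\varepsilon$ be the Euler vector field of the weights in (S3). It preserves $I$ and acts invertibly on $\mathfrak m/I$ and on $I/\mathfrak mI$. Contracting with $\varepsilon$ therefore shows that
$$dh\in\mathcal J+I\Omega^1\quad\Longrightarrow\quad h-h(0)\in I. \tag{1}$$
In particular $g_i\in I$. From $\varepsilon g=A\,\varepsilon f$ and the injectivity of $\varepsilon$ on $I/\mathfrak mI$ we get $g\equiv A(0)f \bmod \mathfrak mI$. So the $g_i$ also generate $I$. Consequently $A$ induces an isomorphism $N_f\cong N_g$.

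Let $\tau_f$ and $\tau_g$ be the kernels of $\mathbb R^p\to N_f$ and $\mathbb R^p\to N_g$, and put $B=A^{-1}$. Take $c\in\tau_g$, so that $\xi g\equiv c\bmod I$ for some vector field $\xi$. Differentiating $df=B\,dg$ gives $\sum_j dB_{ij}\wedge dg_j=0$. Contracting with $\xi$ gives
$$d\Big(\sum_jB_{ij}c_j\Big)\in\mathcal J+I\Omega^1 .$$
By (1), $\xi f=B\,\xi g\equiv Bc\equiv B(0)c \bmod I$. Thus $B(0)\tau_g\subset\tau_f$, and
$$\dim\tau_g\le\dim\tau_f=p-\dim N_f=p-\dim N_g .$$
So $\mathbb R^p\to N_g$ is onto, and $g$ is stable by (S1). ∎

**Lemma 3.** *Let $\alpha_t$, $t\in[0,1]$, be a smooth family of $p$-tuples of 1-forms on $M$. Suppose that near each point of $M\times[0,1]$ there is a smooth family $F_t$ of locally stable maps such that $\alpha_t$ and $dF_t$ are linear combinations of each other, with coefficients smooth in $(x,t)$. Then there are an isotopy $\phi_t$ and a homotopy $A_t:M\to GL_p(\mathbb R)$, both starting at the identity, with $\phi_t^*\alpha_t=A_t\alpha_0$.*

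*Proof.* Let $\widehat{\mathcal J}$ be the module of forms on $M\times[0,1]$ generated by $\alpha$ and $dt$. Locally it is the Jacobi module of the finite map $(F,t)$.

Unfoldings of stable germs are trivial. So there are local vector fields $X_j$ such that $X_jt=1$ and $X_jF$ is a smooth function of $(F,t)$. The Lie derivative $L_{X_j}$ then preserves $\widehat{\mathcal J}$. The proof of Lemma 1(b) gives a subordinate partition of unity $\lambda_j$ with $d\lambda_j\in\widehat{\mathcal J}$. For $X=\sum\lambda_jX_j$ and $\beta\in\widehat{\mathcal J}$ we have
$$L_X\beta=\sum_j\big(\lambda_jL_{X_j}\beta+\beta(X_j)\,d\lambda_j\big)\in\widehat{\mathcal J}.$$
Let $\phi_t$ be the isotopy generated by $X$. It follows that $\frac d{dt}\phi_t^*\alpha_t=B_t\,\phi_t^*\alpha_t$ for a smooth matrix function $B_t$. Define $A_t$ by $\dot A_t=B_tA_t$, $A_0=1$. ∎

## 3. Proof of Theorem A

Lemma 2 gives the first assertion of part 1. For the weak equivalence, let $P$ be a disc. We must show that a map $\alpha:P\to\mathcal G(\mathcal J)$, together with a lift $g:\partial P\to\mathcal L(\mathcal J)$, can be deformed so that the lift extends over $P$.

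Call a finite sum $\sum a_j(s,x)\beta_j$, with $a_j\in C^\infty(P\times M)$ and $\beta_j\in\mathcal J$, a *family*. From now on $d$ denotes the differential along $M$. Let $R_P$ be the ring of functions on $P\times M$ whose differential is a family. For a $p$-tuple of families, the set of $(s,x)$ at which it spans $\mathcal J(x)$ is open. At singular points this follows from Lemma 1(a), and at regular points it is a rank condition.

By Lemma 1(d), $\mathcal G(\mathcal J)$ and $\mathcal L(\mathcal J)$ are open in the locally convex spaces $\mathcal J^p$ and $R^p$. Make the data radially constant near $\partial P$ and approximate them using a fine partition of unity on $P$. We may then assume that $\alpha$ is a tuple of families, that $g\in R_P^p$, and that $\alpha=dg$ near $\partial P\times M$. Away from $\partial P$, the maps $g_s$ need not yet lie in $\mathcal L(\mathcal J)$.

We induct over the filtration of Lemma 1(c). Let $Z\subset Z'$ be consecutive terms and put $S=Z'\setminus Z$. Assume that $\alpha=dg$ near
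$$C=(\partial P\times M)\cup(P\times Z).$$
We will deform $\alpha$ through generating tuples and change $g$, leaving both unchanged near $C$, so that $\alpha=dg$ near $P\times Z'$ as well.

**Step 1: directions tangent to $S$.** Since $K\cap TS=0$, the map $\alpha|_{TS}:TS\to\mathbb R^p$ is fibrewise injective. It equals $d(g|_S)$ outside a compact subset of $\operatorname{int}P\times S$. As $\dim S<p$, the relative parametric Smale–Hirsch theorem [EM] gives a homotopy of monomorphisms $m_\tau$ from $\alpha|_{TS}$ to $d(g|_S+b)$. Here the function $b$ and the homotopy are compactly supported in $\operatorname{int}P\times S$.

Let $m_\tau^+$ be a smooth left inverse of $m_\tau$. Extend $\dot m_\tau m_\tau^+$ to a matrix function $B_\tau$ on $P\times M$ vanishing near $C$. Solve $\dot G_\tau=B_\tau G_\tau$ with $G_0=1$. Then $G_\tau\alpha$ is a homotopy of generating tuples, and it restricts to $m_\tau$ on $TS$.

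Replace $\alpha$ by $G_1\alpha$. Now $\beta=\alpha-dg$ vanishes near $C$ and satisfies $\beta|_{TS}=db$.

**Step 2: the remaining directions.** We construct $u\in R_P^p$, vanishing near $C$, such that
$$du_s=\beta_s\ \text{ in }\mathcal J(x)^p\qquad\text{for all }(s,x)\in P\times S. \tag{2}$$

Near a point of $S$ choose a model $f$ and write $\beta=\sum a_i\,df_i$, with $\mathbb R^p$-valued coefficients $a_i(s,x)$. Locally $f$ embeds $S$ in $\mathbb R^p$, and $db=\sum a_i\,df_i$ on $TS$. This is exactly the compatibility condition for the existence of a smooth function $\psi(s,y)$ with
$$\psi(s,f(x))=b(s,x),\qquad \frac{\partial\psi}{\partial y_i}(s,f(x))=a_i(s,x)\qquad(x\in S).$$
Then $\psi(s,f(x))$ is a local solution of (2) that equals $b$ on $S$.

Choose a compact set $T\subset S$ such that $b$ and $\beta$ vanish near $P\times(S\setminus T)$. Cover $T$ by finitely many domains of local solutions $u_j$, with closures disjoint from $Z$. On $M\setminus T$ use the solution $u_0=0$. Put $u=\sum\lambda_ju_j$, where $\lambda_j\in R$ is a subordinate partition of unity. For $x\in S$ we have, in $\mathcal J(x)^p$,
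$$du=\sum\lambda_j(x)\,du_j+b\sum d\lambda_j=\beta .$$
Finally multiply $u$ by a function of $s$ that vanishes near $\partial P$ and equals 1 wherever $\beta_s\neq0$.

Replace $g$ by $g+u$. Now $dg$ and $\alpha$ agree near $C$, and they agree in $\mathcal J(x)^p$ for all $x\in Z'$.

**Step 3: interpolation.** By openness and compactness, $Z'$ has a neighbourhood $V$ such that $\alpha_s+\tau(dg_s-\alpha_s)$ spans $\mathcal J(x)$ for all $x\in V$, $s\in P$ and $\tau\in[0,1]$. Choose $\mu:M\to[0,1]$ supported in $V$ and equal to 1 near $Z'$. Then
$$\alpha+\tau\mu\,(dg-\alpha),\qquad \tau\in[0,1],$$
is a homotopy of generating tuples, because $\mu$ acts on $\mathcal J(x)$ as the scalar $\mu(x)$. At $\tau=1$ it equals $dg$ near $C\cup(P\times Z')$.

This completes the induction. At the last stage $\alpha=dg$ everywhere, which proves part 1.

For part 2, suppose $f\sim g$. By openness there is a smooth path $f_t$ of locally stable maps from $f$ to $g$. Apply Lemma 3 to $\alpha_t=df_t$. Conversely, suppose $d(g\circ\phi)=A\,df$ as in the statement. Then $df$ and $d(g\circ\phi)$ lie in one path component of $\mathcal G(\mathcal J_f)$. By part 1, $f\sim g\circ\phi\sim g$. ∎

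## 4. Proof of Theorem B

From now on $p=n+1$. A *presentation* of $\sigma$ over an open set $U$ is an oriented bundle $E\to U$ of rank $n+1$ with a bundle map $\theta:TU\to E$. We require that the components of $\theta$ in any positive local frame generate $\mathcal J$, and that they form a positive basis of $\mathcal J(x)$ for $x\in\Sigma$. Differentials of models, composed with a reflection if necessary, give local presentations.

**Lemma 4.** *For two presentations $(E,\theta)$ and $(E',\theta')$ over $U$, the orientation-preserving isomorphisms $A:E\to E'$ with $A\theta=\theta'$ form a nonempty convex set. The same holds for families over a disc $P$, and a choice given near $\partial P$ extends over $P$.*

*Proof.* Near a singular point $x$ we can write $\theta'=A\theta$. By Lemma 1(a), $A_x$ is uniquely determined, and it has positive determinant.

Near a regular point a solution clearly exists. There $A_x$ is prescribed on the hyperplane $\theta(T_xM)$. On the linear maps with this restriction, the determinant is an affine function.

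So at every point the condition $\det A>0$ is preserved by convex combinations of solutions. All the assertions now follow by partitions of unity. ∎

By Lemma 4, presentations over two open sets can be glued to a presentation over their union. Induction over a finite cover gives a global presentation $(E_\sigma,\theta)$. It is unique up to isomorphism, again by Lemma 4.

Let $\mathcal G(\sigma)\subset\mathcal G(\mathcal J)$ consist of the tuples inducing the given orientation. By Lemma 1(d) it is open and closed. Its elements are precisely the presentations by the trivial bundle. Lemma 4, with the smoothing of families used in §3, shows that $\tau\mapsto\tau\circ\theta$ is a weak equivalence from the space of oriented trivializations of $E_\sigma$ to $\mathcal G(\sigma)$. Theorem A(1) now gives the first paragraph of Theorem B, and Theorem A(2) gives the second. ∎

We will use the following explicit form. For $f,g\in\mathcal L(\sigma)$ write $dg=A\,df$ with $\det A>0$, and put $\delta(f,g)=[A]$. For fixed $f$ we have a bijection
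$$\delta(f,\cdot):\pi_0\mathcal L(\sigma)\longrightarrow[M,SO(n+1)]. \tag{3}$$

## 5. Morin structures and the normal degree

Let $\Sigma_1\subset\Sigma_0=M$ be a closed submanifold of codimension 2, and let $K\subset TM|_{\Sigma_1}$ be a line field. Inductively, let $N_r$ be the normal bundle of $\Sigma_r$ in $\Sigma_{r-1}$, and let $\Sigma_{r+1}$ be the zero set of the projection $K\to N_r$. We call $(\Sigma_1,K)$ a *Morin pair* if each of these sections of $\operatorname{Hom}(K,N_r)$ is transverse to zero. For $n=4$ the points of $\Sigma_2$ are the *cusps*.

A germ of corank one can be written as $f(x,z)=(x,\varphi(x,z))$, with $x\in\mathbb R^{n-1}$, $z\in\mathbb R$ and $\varphi$ valued in $\mathbb R^2$. Put $\psi=\partial_z\varphi$. By Morin's criterion [Mo], $f$ is stable exactly when, for every $r$, the equations $\psi=\partial_z\psi=\dots=\partial_z^{r-1}\psi=0$ are independent along their zero set. Equivalently, $\psi$ vanishes transversally and $(\{\psi=0\},\mathbb R\partial_z)$ is a Morin pair. In that case
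$$\mathcal J_f=\langle dx_1,\dots,dx_{n-1},\psi_1dz,\psi_2dz\rangle=\{\alpha:\alpha|_K=0\text{ along }\Sigma_1\}.$$

Conversely, given a Morin pair, choose local coordinates with $K=\mathbb R\partial_z$ and local defining equations $\psi$ for $\Sigma_1$. Then $(x,\int_0^z\psi\,dz)$ is a model. This construction also works with parameters.

So structures of corank at most one are the same as Morin pairs. For $n\le5$ there are no others, because corank two has codimension 6.

Off $\Sigma_1$, a presentation $\theta$ extends to an isomorphism $\Theta:\mathbb R\oplus TM\to E$ wherever $M$ is oriented. We take it orientation preserving, which makes it unique up to homotopy. In the model it is homotopic, up to a constant matrix, to $1\oplus(\psi,i\psi)$, where $\mathbb R^2=\mathbb C$. Hence:

$(\ast)$ *In frames defined over a meridian disc of $\Sigma_1$, the restriction of $\Theta$ to the meridian circle is a noncontractible loop of matrices.*

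**Orientations.** Let $M$ be oriented and let $\sigma$ be an oriented Morin structure. A nonzero $k\in K$ orients $\theta(TM)\cong TM/K$, and hence $\operatorname{coker}\theta$. The derivative of $\theta(k)$ is an isomorphism $N_1\to\operatorname{coker}\theta$, so $k$ orients $N_1$. Replacing $k$ by $-k$ reverses this orientation. In this way orientations of the structure correspond to orientations of $K\otimes\det N_1$.

Since $N_{r+1}\cong\operatorname{Hom}(K,N_r)$, the vector $k$ orients every $N_r$. Fix a metric, take $|k|=1$, and define along $\Sigma_r$ the covector
$$\omega_r=\operatorname{area}_{N_r}(k,\cdot)\in T^*\Sigma_{r-1}.$$
It does not depend on the sign of $k$, and up to a positive factor it does not depend on the metric. It annihilates $K$ and $T\Sigma_r$, and it vanishes exactly on $\Sigma_{r+1}$.

**The normal degree.** Let $f\in\mathcal L(\sigma)$. Define $\mathbf n:M\to(\mathbb R^{n+1})^*$ by $\mathbf n=\det(\,\cdot\,,df(v_1),\dots,df(v_n))$, where $(v_i)$ is a positive orthonormal frame. It vanishes exactly on $\Sigma_1$. The local model shows that its derivative there maps $N_1$ isomorphically onto the annihilator of $\operatorname{im}df$.

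Call $\xi\in(\mathbb R^{n+1})^*$ *forbidden* at $x\in\Sigma_r\setminus\Sigma_{r+1}$ if
$$\xi\in\mathbb R_{\le0}\,\mathbf n(x)\quad(r=0),\qquad\quad \xi\circ df|_{T_x\Sigma_{r-1}}\in\mathbb R_{\le0}\,\omega_r(x)\quad(r\ge1).$$
A forbidden covector annihilates $df(T\Sigma_r)$. A limit of such covectors at a deeper stratum is therefore again forbidden, so the forbidden set is closed. Over each stratum its complement is a bundle with contractible fibres, since each fibre is the preimage of the complement of a closed ray under a linear surjection.

By induction over the strata, starting with the deepest, there is a continuous nowhere forbidden map $\gamma:M\to(\mathbb R^{n+1})^*\setminus0$, unique up to homotopy. Define
$$\nu(f)=\deg(\gamma/|\gamma|).$$

If $dg=A\,df$ with $\det A>0$, then $\gamma A^{-1}$ is nowhere forbidden for $g$. By Theorem A(2), $\nu$ is therefore an invariant of $\sim$.

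Suppose moreover that $A$ is homotopic to a map equal to the identity outside a ball, representing $\delta\in\pi_n(SO(n+1))$. Deforming $\gamma$ to be constant on that ball gives
$$\nu(g)-\nu(f)=e(\delta), \tag{4}$$
where $e:\pi_n(SO(n+1))\to\pi_n(S^n)=\mathbb Z$ is induced by evaluation at a unit vector. Up to sign, $e(\delta)$ is the Euler number of the bundle over $S^{n+1}$ with clutching class $\delta$.

For $n=3$ we have $\Sigma_2=\emptyset$. Choose $U:M\to(\mathbb R^4)^*$ with $U\circ df=\omega_1$ along $\Sigma_1$. For small $\epsilon>0$ we may take
$$\gamma=\mathbf n+\epsilon U, \tag{5}$$
because $\gamma\circ df=\epsilon\,U\circ df$ is nonzero near $\Sigma_1$.

Identify vectors with covectors and choose $U\in\operatorname{im}df$ along $\Sigma_1$. As $\epsilon\to0$, the graph of $\gamma/|\gamma|$ tends to the closed graph of the Gauss map, capped by the hemispheres with poles $U/|U|$. This is the cycle by which Andersson, following an idea of Goryunov, defines $\nu$. So the two definitions agree.

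## 6. Three-manifolds

Let $M$ be an oriented 3-manifold and let $f:M\to\mathbb R^4$ be locally stable, with singular link $L$. The kernel $K\cong\det N_1$ is trivial. By $(\ast)$, the spin structure induced on $M\setminus L$ extends across no component of $L$. So $\Lambda(f)$ is a decorated link.

Choose a compact oriented $W$ with $\partial W=M$. By transversality there is a locally stable map $F:W\to\mathbb R^5$ with $F(x,t)=(f(x),t)$ on a collar. Let $S$ be its singular surface. By $(\ast)$, $(W,S)$ is a filling of $\Lambda(f)$.

The cusps of $F$ are the zeros of the section $\omega_1$ of the conormal bundle of $S$, and we sign them by their indices. Along $L$ this section is the framing turned through a right angle. So the algebraic number of cusps is $e(S;K)$. Following [ES], put
$$\kappa(f)=e(S;K)+3\operatorname{sign}W .$$

### 6.1. The variation of $\kappa$

The next lemma is a form of the known Thom polynomial of the cusp. We include a proof because the sign matters.

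**Lemma 5.** *Let $X$ be a closed oriented 4-manifold and $E\to X$ a bundle of rank 5. Let $\theta:TX\to E$ have rank at least 3 everywhere and be transverse to the maps of rank 3. Then its singular surface $S$ has normal Euler number*
$$e(S)=p_1(E)[X]-3\operatorname{sign}X .$$

*Proof.* The normal bundle of $S$ is $\operatorname{Hom}(\ker\theta,\operatorname{coker}\theta)$. Choose $\beta:TX\to E$ inducing a section $s$ of this bundle that is transverse to zero. We count the points where the complex bundle map $\theta+i\epsilon\beta$ is not injective, for small $\epsilon>0$. They lie near $S$.

Use positive local coordinates $(x,y)\in\mathbb R^2\times\mathbb R^2$ in which $y$ is the Schur complement of an invertible $3\times3$ block of $\theta$. The equation for these points is
$$y+i\epsilon\,\tilde s(x,y)+O(\epsilon^2)=0\in\mathbb C^2,\qquad \tilde s(x,0)=s(x).$$
There is exactly one solution near each zero of $s$, it is nondegenerate, and there are no other solutions. The complex orientation of $\mathbb C^2$ is opposite to that of $\mathbb R^2\oplus i\mathbb R^2$. Hence the indices sum to $-e(S)$.

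By the Thom–Porteous formula the same sum equals $c_2(E_{\mathbb C}-TX_{\mathbb C})[X]=(p_1(X)-p_1(E))[X]$. Finally, $p_1(X)[X]=3\operatorname{sign}X$. ∎

Suppose $dg=A\,df$ with $\det A>0$, and suppose that $A$ is homotopic to a map supported in a ball and representing $\delta\in\pi_3(SO(4))$. Choose extensions $F$ on $W$ and $G$ on $W'$ of $f$ and $g$.

Over $X=W'\cup(-W)$, glue the two trivial $\mathbb R^5$-bundles by $A\oplus(-1)$. Then $dG$ and $dF$ glue to a bundle map as in Lemma 5. That lemma and additivity of the signature give
$$\kappa(g)-\kappa(f)=\pm p_1(\delta). \tag{6}$$
Here $p_1(\delta)$ is the Pontryagin number of the bundle over $S^4$ with clutching class $\delta$, and the sign is universal.

Taking $g=f$ shows that $\kappa$ is well defined. Taking $\delta=0$ and using Theorem A(2) shows that it is an invariant of $\sim$.

### 6.2. The congruence

**Lemma 6.** *If $F$ has $c$ cusps, then $\nu(f)\equiv\chi(W)+\chi(S)+c\pmod 2$.*

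*Proof.* Choose $v\in(\mathbb R^5)^*$ close to the last coordinate function and put $h=v\circ F$. By Sard's theorem we may assume that:

- $h$ is a Morse function with no critical point on $S$;
- $h|_S$ is a Morse function with no critical point at a cusp.

Both functions increase in the inward collar direction. The boundaries $M$ and $L$ have Euler characteristic zero. So the numbers of critical points of $h$ and $h|_S$ are congruent modulo 2 to $\chi(W)$ and $\chi(S)$.

Let $\mathbf n$ and $\omega=\omega_1$ be the covectors of §5 for $F$. Choose $U:W\to(\mathbb R^5)^*$ with $U\circ dF=\omega$ along $S$, and with values in $(\mathbb R^4)^*$ on $M$. Use a bar for projection to the 4-dimensional space $(\mathbb R^5)^*/\mathbb Rv$.

Along $M$, the covectors $\mathbf n$ and $\omega$ agree with those of $f$ up to universal signs. By (5), for small $\epsilon$ of the appropriate sign, the restriction of $\bar{\mathbf n}+\epsilon\bar U$ to $M$ is nowhere zero and has degree $\pm\nu(f)$. It remains to count its zeros in $W$ modulo 2.

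Off $S$, the zeros of $\bar{\mathbf n}$ are the critical points of $h$. They are nondegenerate, so they persist under the perturbation and contribute $\chi(W)$.

Along $S$ the map $\bar{\mathbf n}$ vanishes. Its normal derivative is injective, because $dh\ne0$ at points of $S$. The cokernel of this derivative is identified by $dF^*$ with the plane bundle $K^\perp/\mathbb R\,dh$, where $K^\perp\subset T^*W|_S$ is the annihilator of $K$. The image of $\bar U$ in this bundle is $\omega\bmod dh$. By the implicit function theorem, the zeros of $\bar{\mathbf n}+\epsilon\bar U$ near $S$ correspond to the zeros of this section, provided the latter are nondegenerate. There are two kinds.

- *Cusps.* Here $\omega=0$, and its derivative maps $TS$ isomorphically onto the conormal plane of $S$. That plane does not contain $dh$, so the zero is nondegenerate.
- *Points where $\omega\neq0$ is proportional to $dh$.* Away from the cusps, $K^\perp/\mathbb R\omega\cong T^*S$. So these are the critical points of $h|_S$. Nondegeneracy of $\omega\bmod dh$ and of $dh\bmod\omega$ both mean that the two sections of the projectivization of $K^\perp$ meet transversally. This holds because $h|_S$ is Morse.

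Together these contribute $c+\chi(S)$. ∎

Since $c\equiv e(S;K)\pmod2$, we have $2c+e(S;K)\equiv-e(S;K)\pmod4$. Lemma 6 therefore gives
$$2\nu(f)+\kappa(f)\equiv3\operatorname{sign}W+2\chi(W)+2\chi(S)-e(S;K)\pmod4 . \tag{7}$$

We check that the right side is the same for all fillings of a decorated link. Two fillings glue to a closed oriented 4-manifold $X$ with a closed surface $\widehat S$ dual to $w_2(X)$. The difference of the two expressions is
$$3\operatorname{sign}X+2\chi(X)+2\chi(\widehat S)-e(\widehat S).$$
The Guillou–Marin formula, valid for arbitrary closed oriented $X$ by [KT, §6], reduces modulo 4 to
$$e(\widehat S)+2\chi(\widehat S)\equiv\operatorname{sign}X\pmod4 .$$
Also $\chi(X)\equiv\operatorname{sign}X\pmod2$. So the difference vanishes modulo 4.

### 6.3. Proof of Theorem C

We use the classical fact [Mi] that $(e,p_1)$ maps $\pi_3(SO(4))$ isomorphically onto
$$\Gamma=\{(a,b)\in\mathbb Z^2:2a+b\equiv0\bmod4\}.$$
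This lattice is invariant under a change of sign in either coordinate. Its use here parallels the description of stable framings of 3-manifolds by Kirby and Melvin [KM].

*Invariance.* We have seen that $\nu$ and $\kappa$ are invariants. So is $[\Lambda(f)]$, by Theorem A(2). The congruence is (7).

*Injectivity.* Suppose $f$ and $g$ have the same invariants. After an isotopy we may assume $\Lambda(f)=\Lambda(g)$.

An orientation of the structure $(L,K)$ amounts to a coorientation $\omega_1$ of the plane field $TL\oplus K$. Rotating the normal discs of one component through the angle $\pi$ preserves $L$, $K$ and $\mathfrak s$, and reverses $\omega_1$ on that component. So after a further isotopy, $\sigma(f)=\sigma(g)$.

Write $dg=A\,df$ with $\det A>0$. The spin structures agree, so $A$ is trivial on $\pi_1(M\setminus L)$, and hence on $\pi_1(M)$. As $\pi_2(SO(4))=0$, the map $A$ is homotopic to one supported in a ball, representing some $\delta\in\pi_3(SO(4))$. By (4) and (6), $e(\delta)=p_1(\delta)=0$. Thus $\delta=0$, and $f\sim g$ by (3).

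*Surjectivity.* Let $\Lambda=(L,K,\mathfrak s)$ be a decorated link. Orient the Morin structure $(L,K)$, which is possible because $K$ and $\det N_1$ are trivial. Call the result $\sigma$.

Use $\Theta$ to transport $\mathfrak s$ to $E_\sigma|_{M\setminus L}$. The structure $\mathfrak s$ extends across no meridian disc. By $(\ast)$, the transported structure therefore extends across every meridian disc, and hence over $M$. A spin bundle over a 3-manifold has a trivialization inducing its spin structure. By §4 there is a locally stable map $f$ with $\Lambda(f)=\Lambda$. In particular $\Lambda$ has a filling, and $f$ satisfies the congruence.

By (3), we can modify $f$ by any $\delta\in\pi_3(SO(4))$ supported in a ball, without changing $\Lambda$. By (4) and (6), this changes $(\nu,\kappa)$ by an arbitrary element of $\Gamma$. So every solution of the congruence occurs. ∎

### 6.4. Proof of Corollary D

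Orient $L$ arbitrarily. Let $W=D^4$ and let $S$ be a Seifert surface pushed into $D^4$. Twist the standard spin structure on $D^4\setminus S$ by the linking number with $S$ modulo 2. This makes $(W,S)$ a filling. We have $\operatorname{sign}W=0$, $\chi(W)=1$, $\chi(S)\equiv m\pmod2$, and
$$e(S;K)=\sum_i\operatorname{slk}(L_i)+2\sum_{i<j}\operatorname{lk}(L_i,L_j).$$
Substitute these values in $\rho$ and apply Theorem C. ∎

## 7. Proof of Theorem E

We use the standard homotopy groups below.

| $n$ | $\pi_{n-1}(SO(n+1))$ | $\pi_n(SO(n+1))$ |
|---|---|---|
| 4 | $\mathbb Z$, detected by $p_1$ | $\mathbb Z/2$ |
| 5 | $0$ | $\mathbb Z$, mapped by $e$ onto $2\mathbb Z$ |
| 6 | $0$ | $0$ |

For $n=5$ and $n=6$ every $E_\sigma$ is trivial. Part 3 follows from Theorem B, and part 2 follows from Theorem B, (3) and (4).

For $n=4$, Lemma 5 gives $p_1(E_\sigma)[S^4]=e(\Sigma)$. This proves the realization criterion. By (3), a nonempty $\mathcal L(\sigma)$ has two path components. It remains to show that if $f\in\mathcal L(\sigma)$ has a cusp, then $f\sim g$ for some $g$ in the other component. We do this by rotating the kernel at the cusp through a full turn.

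**A loop of structures.** Choose coordinates $(x,y)\in D^2\times D^2\subset\mathbb C^2=\mathbb H$ near the cusp, with $D^2$ a small disc, such that $\Sigma=\{y=0\}$ and $K$ is spanned by $k(x)=(a(x),x)$. Here $a(0)\ne0$. Such coordinates exist because the normal component of $k$ has a nondegenerate zero at the cusp.

Let $\lambda$ be a bump function on $D^2$ equal to 1 near 0, and put
$$k_t(x)=\big(a(x)+\lambda(x)(e^{2\pi it}-1)a(0),\ x\big),\qquad t\in[0,1].$$
These vectors are nonzero and define a loop of Morin pairs $(\Sigma,K_t)$.

The quaternion $q(x,t)=k_t(x)k(x)^{-1}$ equals 1 on the boundary of $D^2\times[0,1]$. The map $q/|q|$ to $S^3$ takes the value $-1$ only at $(0,\tfrac12)$. Differentiating $k_t(x)+k(x)$ modulo $\mathbb Rk(0)$ shows that this is a regular point.

Let $\mu(|y|)$ decrease from 1 near $y=0$ to 0 near $\partial D^2$, with nonzero derivative where $\mu=\frac12$. Let $Q_t$ be the automorphism of $TS^4$ given by left multiplication by $q(x,t\mu(|y|))$ in the chart, and by the identity outside it. Then
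$$\alpha_t=df\circ Q_t^{-1}$$
generates the module of forms annihilating $K_t$. The models of §5, with parameter $t$, show that Lemma 3 applies to $\alpha_t$. Also $\alpha_1=df$ near $\Sigma$, so $\alpha_1\in\mathcal G(\sigma)$.

By Theorem A(1), choose $g\in\mathcal L(\sigma)$ with $dg$ in the path component of $\alpha_1$. By §4, $dg$ and $\alpha_1$ differ by a null-homotopic matrix function. Lemma 3 and Theorem A(2) then give $g\sim f$.

**The difference class.** The automorphism $Q_1$ is supported in $D^2\times(\text{annulus})\cong D^3\times S^1$. Use coordinates $(z,\vartheta)$ there, with $\vartheta=\arg y$, so that $Q_1$ is left multiplication by a quaternion $q(z)$. Then $\alpha_1=A\,df$ with
$$A=\Theta\,(1\oplus q(z)^{-1})\,\Theta^{-1}.$$

By $(\ast)$, up to homotopy we may replace $\Theta$ in this formula by any noncontractible loop in $SO(5)$ parametrized by $\vartheta$. Take $1\oplus\ell_\vartheta$, where $\ell_\vartheta(w)=e^{i\vartheta/2}we^{-i\vartheta/2}$. Since $\ell_\vartheta$ is an algebra automorphism of $\mathbb H$, the map $A$ becomes $1\oplus$ (left multiplication by $\ell_\vartheta(q(z)^{-1})$). After normalization it factors as
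$$S^4\longrightarrow S^3=Sp(1)\longrightarrow SO(5).$$

Under the first map, the preimage of the regular value $-1$ is a round circle. Its framing is the null-cobordant product framing, twisted by the loop $\ell_\vartheta|_{\operatorname{Im}\mathbb H}$, which generates $\pi_1(SO(3))$. By the Pontryagin construction, the first map generates $\pi_4(S^3)$.

The second map lifts to the standard inclusion $Sp(1)\subset Sp(2)=\operatorname{Spin}(5)$. This is an isomorphism on $\pi_4$, because the quotient is $S^7$. Hence $\delta(f,g)\ne0$, and the two components of $\mathcal L(\sigma)$ lie in one $\sim$-class. ∎
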